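\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\clubsucc}[2]{\mathrm{succ}_{#1}(#2)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The outer automorphism groups of some Calkin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in ZFC, the automorphisms of the simple quotient of $\B(\mathcal{H})$ when the dimension of $\mathcal{H}$ is a successor cardinal $\kappa$. Each of them is inner on every subalgebra of density at most $\kappa$, and the outer automorphism group is a derived limit of abelian groups. If $2^\kappa=\kappa^+$, this group is $\T^{\kappa^+}$. At uncountable limit cardinals, under hypotheses that hold in $L$, it contains a nonabelian free group.
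\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\mathcal{H}$ be a Hilbert space of infinite dimension $\kappa$. The largest proper ideal $\J$ of $\B(\mathcal{H})$ is the norm closure of the set of operators whose range has dimension less than $\kappa$. We write $\Q_\kappa$ for the simple C*-algebra $\B(\mathcal{H})/\J$. When $\kappa=\aleph_0$ this is the Calkin algebra, which has outer automorphisms under the Continuum Hypothesis (\cite{PW}) and has none under Todor\v cevi\'c's Axiom (\cite{F.C}). The automorphisms built by Phillips and Weaver are inner on every separable subalgebra. Whether all automorphisms are of this kind was left open (see~\cite{Sher}).

Farah, McKenney and Schimmerling proved that $\Q_\kappa$ has $2^{\kappa^+}$-many outer automorphisms when $\kappa$ is regular and uncountable and $2^\kappa=\kappa^+$ (\cite{FMS}; see~\cite[\S 8]{FGVV} for a survey). Their examples have a special form. The algebra is a directed union of block-diagonal subalgebras $\D_C$, one for each club $C$ in $\kappa$, and on each of these the automorphism is conjugation by a diagonal unitary. Coskey and Farah showed, for coronas of separable algebras, that constructions of this type produce elements of a derived inverse limit (\cite{CF}). Such results bound the automorphism group from below. As far as we know, $\Out(\Q_\kappa)$ has not been determined in any case where it is nontrivial.

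The Boolean algebra $\Pow(\kappa)/[\kappa]^{<\kappa}$ gives little guidance here. Martin's Axiom implies that its automorphisms are trivial when $\kappa$ is regular and $\aleph_0<\kappa<2^{\aleph_0}$ (\cite{LM,KST}). It has nowhere trivial automorphisms when $\kappa$ is inaccessible and $2^\kappa=\kappa^+$ (\cite{KS}). Both conclusions depend on additional axioms.

Our main result needs no such axioms. It says that in successor dimension every automorphism has the form found in~\cite{FMS}, up to an inner automorphism. For a club $C$ in $\kappa$, let $G_C$ be the group of functions $\kappa\to\T$ that are constant on all but boundedly many of the intervals into which $C$ cuts $\kappa$. These groups form an inverse system under inclusion.

\begin{theorem}
\label{succ.intro}
Let $\kappa$ be an infinite successor cardinal. Every automorphism of $\Q_\kappa$ is implemented by a unitary on each $\D_C$, and hence on each C*-subalgebra of density at most $\kappa$. Moreover,
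\[
  \Out(\Q_\kappa)\cong {\varprojlim_C}^1\, G_C .
\]
In particular, $\Out(\Q_\kappa)$ is abelian.
\end{theorem}

Under the hypothesis of~\cite{FMS} the group can be identified.

\begin{theorem}
\label{torus.intro}
If $\kappa$ is an infinite successor cardinal and $2^\kappa=\kappa^+$, then $\Out(\Q_\kappa)$ is isomorphic, as an abstract group, to $\T^{\kappa^+}$.
\end{theorem}

The restriction to successor cardinals cannot be dropped.

\begin{theorem}
\label{limit.intro}
Let $\kappa$ be an uncountable strong limit cardinal with $2^\kappa=\kappa^+$. If $\kappa$ is singular, assume also $\square_\kappa$. Then $\Out(\Q_\kappa)$ contains a free group on two generators, no nontrivial element of which is inner on the image of the diagonal algebra $\ell^\infty(\kappa)$.
\end{theorem}

For example, the Proper Forcing Axiom implies $2^{\aleph_1}=\aleph_2$, and so it implies $\Out(\Q_{\aleph_1})\cong\T^{\aleph_2}$. In $L$, one of the last two theorems applies to each uncountable $\kappa$. Thus in $L$ the group $\Out(\Q_\kappa)$ is nontrivial for all such $\kappa$, and it is abelian exactly when $\kappa$ is a successor. Also, if $0^\sharp$ does not exist, then by Jensen's covering theorem the hypotheses of Theorem~\ref{limit.intro} hold at every singular strong limit cardinal. So if no quotient of any $\B(\mathcal{H})$ has an outer automorphism, then $0^\sharp$ exists.

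We do not settle the analogue of Theorem~\ref{succ.intro} for $\kappa=\aleph_0$, and we prove nothing about limit cardinals outside the scope of Theorem~\ref{limit.intro}. The quotient of a nonseparable $\B(\mathcal{H})$ by the compact operators is not considered here.

We take $\mathcal{H}=\ell^2(\kappa)$, with standard basis $(e_\xi)$, and write $\B$ for $\B(\mathcal{H})$ and $\Q$ for $\Q_\kappa$. Bounded functions on $\kappa$ are identified with diagonal operators, and permutations of $\kappa$ with the unitaries that they induce. Square brackets denote images in $\Q$ or in $\Pow(\kappa)/[\kappa]^{<\kappa}$. The commutant $S'$ of a set $S$ is taken in $\B$ or in $\Q$, according to where $S$ lies. We write $\Ad u$ for the map $x\mapsto uxu^*$, and $C\subseteq^* D$ when $|C\setminus D|<\kappa$. All clubs in $\kappa$ are assumed to contain $0$.

\section{Successor dimensions}
\label{sec:succ}

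This section contains the proofs of Theorems~\ref{succ.intro} and~\ref{torus.intro}. Fix $\kappa=\lambda^+$ with $\lambda$ infinite. A set is \emph{small} if it has size at most $\lambda$, and \emph{almost all} means all but a small set. We often use that a union of $\lambda$ small sets is small. An operator is in $\J$ exactly when its range lies in $\ell^2(\alpha)$ for some $\alpha<\kappa$.

\begin{definition}
Let $C$ be a club in $\kappa$. Its \emph{intervals} are the sets $[\delta,\clubsucc{C}{\delta})$, where $\delta\in C$ and $\clubsucc{C}{\delta}$ is the next element of $C$. Let $p_\delta$ be the projection onto $\ell^2([\delta,\clubsucc{C}{\delta}))$, and put $p_a=\sum_{\delta\in a}p_\delta$ for $a\subseteq C$. Let $Z[C]$ be the von Neumann algebra generated by these projections, and let $D[C]=Z[C]'$. The images of $Z[C]$ and $D[C]$ in $\Q$ are denoted by $\Z_C$ and $\D_C$.
\end{definition}

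An element of $D[C]$ is in $\J$ exactly when almost all of its blocks vanish. The projections of $\Z_C$ form a copy of $\Pow(C)/[C]^{<\kappa}$, and they generate $\Z_C$. For the club $C=\kappa$, both $\D_\kappa$ and $\Z_\kappa$ are the image of $\ell^\infty(\kappa)$.

We recall two facts from~\cite[\S 2]{FMS}. First, every $x\in\B$ belongs to some $D[C]$, because the vectors $xe_\xi$ and $x^*e_\xi$ have countable supports. Second, if $\widetilde C\subseteq^* C$ then $\D_C\subseteq\D_{\widetilde C}$. By intersecting clubs, we see that every small subset of $\B$ is contained in some $D[C]$. By taking a diagonal intersection, we see that every C*-subalgebra of $\Q$ of density at most $\kappa$ is contained in some $\D_C$.

\begin{lemma}
\label{commutant}
If $S\subseteq\B$ is small, then $[S]'=[S']$. For every club $C$ we have $\D_C'=\Z_C$ and $\Z_C'=\D_C$, and there is a small set $S_C$ such that $S_C'=Z[C]$ and $[S_C]''=\D_C$.
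\end{lemma}

\begin{proof}
Suppose $[x]\in[S]'$. Choose $\alpha<\kappa$ so that $\ell^2(\alpha)$ reduces every member of $S$ and contains the range of $xs-sx$ for every $s\in S$. If $P$ is the projection onto $\ell^2([\alpha,\kappa))$, then $Px\in S'$ and $[Px]=[x]$. This proves the first assertion.

Since $\kappa\le 2^\lambda$, there are sets $a_i\subseteq C$, for $i<\lambda$, that separate the points of $C$. The projections $p_{a_i}$ generate $Z[C]$ as a von Neumann algebra, so the first assertion gives $\Z_C'=\D_C$. Enumerate each interval of $C$ in order type at most $\lambda$. For $i,j<\lambda$, let $f_{ij}$ be the partial isometry which, in each interval where both exist, sends the $j$th basis vector to the $i$th. The set $S_C$ of all $p_{a_i}$ and $f_{ij}$ generates $D[C]$ as a von Neumann algebra. Hence $S_C'=Z[C]$ and $[S_C]'=\Z_C$, and the remaining assertions follow.
\end{proof}

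\begin{lemma}
\label{invariant}
Let $\Phi$ be an automorphism of $\Q$. Every club $C_0$ contains a club $C$ such that $\Phi(\Z_C)=\Z_C$.
\end{lemma}

\begin{proof}
Given $C_n$, choose a club $C_{n+1}\subseteq C_n$ so that $\D_{C_{n+1}}$ contains the images of $[S_{C_n}]$ under $\Phi$ and $\Phi^{-1}$. Taking double commutants gives $\Phi^{\pm1}(\D_{C_n})\subseteq\D_{C_{n+1}}$. So $\Phi$ maps $\bigcup_n\D_{C_n}$ onto itself, and therefore maps its commutant onto itself. By Lemma~\ref{commutant}, applied to $\bigcup_n S_{C_n}$, this commutant is the image of $\bigcap_n Z[C_n]$.

Let $C=\bigcap_n C_n$. For $\delta\in C$ we have $\clubsucc{C}{\delta}=\sup_n\clubsucc{C_n}{\delta}$. Hence $\bigcap_n Z[C_n]=Z[C]$.
\end{proof}

An automorphism $\pi$ of $\Pow(\kappa)/[\kappa]^{<\kappa}$ is \emph{trivial} if there is $h:\kappa\to\kappa$ such that $\pi[a]=[h^{-1}(a)]$ for all $a$. Such an $h$ restricts to a bijection between two sets with small complements (\cite[Lemma~2.2]{LM}). We use the same terminology with a club $C$ in place of $\kappa$.

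\begin{lemma}
\label{normalizer}
If $w\in\Q$ is a unitary and $w\Z_Cw^*=\Z_C$, then $\Ad w$ induces a trivial automorphism of $\Pow(C)/[C]^{<\kappa}$.
\end{lemma}

\begin{proof}
Write $w=[v]$. Let $a_i$, for $i<\lambda$, separate the points of $C$, and choose $b_i$ with $w[p_{a_i}]w^*=[p_{b_i}]$. There is a small set $N\subseteq C$ such that for all $\eta\in C\setminus N$ and $i<\lambda$,
\[
  p_\eta(vv^*-1)=0\qquad\text{and}\qquad p_\eta(vp_{a_i}-p_{b_i}v)=0 .
\]
Fix such an $\eta$. By the first equation, $p_\eta vp_\xi\ne0$ for some $\xi\in C$. By the second, any such $\xi$ satisfies $\xi\in a_i\iff\eta\in b_i$ for all $i$. So $\xi$ is unique; call it $h(\eta)$. Define $h$ arbitrarily on $N$. For every $a\subseteq C$ and $\eta\notin N$ we now have $p_\eta(vp_a-p_{h^{-1}(a)}v)=0$. Hence $w[p_a]w^*=[p_{h^{-1}(a)}]$.
\end{proof}

The next lemma is the combinatorial core of the classification. The device of letting an automorphism act on functions into $2^\lambda$ is taken from~\cite{LM}; see also~\cite{KST}. For a permutation $s$ of $\kappa$, let $\rho_s$ be the automorphism $[a]\mapsto[s^{-1}(a)]$.

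\begin{lemma}
\label{key}
Let $\pi$ be an automorphism of $\Pow(\kappa)/[\kappa]^{<\kappa}$ such that $\pi^{-1}\rho_s\pi$ is trivial for every permutation $s$. Then $\pi$ is trivial.
\end{lemma}

\begin{proof}
Let $I$ be a small set. For $f:\kappa\to2^I$, define $\pi f:\kappa\to 2^I$ by requiring
\[
  [\{\xi:(\pi f)(\xi)(i)=1\}]=\pi[\{\xi:f(\xi)(i)=1\}]\qquad(i\in I).
\]
This determines $\pi f$ up to a small set. It defines an action of the whole automorphism group, in which a trivial automorphism given by $h$ sends $f$ to $f\circ h$.

Call $R\subseteq2^I$ \emph{$\lambda$-Borel} if it can be obtained from the sets $\{z:z(i)=1\}$ by complements and small unions. The class of a small union of subsets of $\kappa$ is the supremum of their classes, and automorphisms preserve suprema. So by induction, for every $\lambda$-Borel $R$,
\begin{equation}
\label{transfer}
  \pi[f^{-1}(R)]=[(\pi f)^{-1}(R)].
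\end{equation}
The same holds for $\pi^{-1}$.

\begin{claim}
If $e:\kappa\to2^I$ is injective, then $(\pi e)(\xi)\in\ran e$ for almost all~$\xi$.
\end{claim}

\begin{proof}
Identify $(2^I)^\lambda$ with $2^{I\times\lambda}$. For $\xi<\kappa$, let $f(\xi)\in(2^I)^\lambda$ list the set $\{e(\eta):\eta\le\xi\}$, with repetitions allowed and with first entry $e(\xi)$. Let $g=\pi f$. We may take $(\pi e)(\xi)$ to be the first entry of $g(\xi)$.

For each $r\in2^I$, the set $\{z\in(2^I)^\lambda:r\in\ran z\}$ is $\lambda$-Borel. By~\eqref{transfer}, each $r\in\ran e$ belongs to $\ran g(\eta)$ for almost all $\eta$, and each $r\notin\ran e$ lies outside $\ran g(\eta)$ for almost all $\eta$.

Suppose that $(\pi e)(\xi)\notin\ran e$. Since $\ran g(\xi)$ is small, we may pick $r\in\ran e\setminus\ran g(\xi)$. For almost all $\eta$, the set $\ran g(\eta)$ contains $r$ and omits $(\pi e)(\xi)$. So for almost all $\eta$ the pair $(g(\xi),g(\eta))$ lies in the $\lambda$-Borel set
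\[
  R=\{(z,z'):\ran z\not\subseteq\ran z'\text{ and }\ran z'\not\subseteq\ran z\}.
\]
If the claim fails, we can therefore choose $\kappa$ pairwise disjoint pairs $\{\xi,\eta\}$ with $(g(\xi),g(\eta))\in R$. Let $s$ be the involution that exchanges the members of each pair. Then $(g,g\circ s)$ takes values in $R$ on a set of size $\kappa$.

By hypothesis, $\pi^{-1}(g\circ s)=\pi^{-1}\rho_s\pi f=f\circ k$ for some $k:\kappa\to\kappa$. By~\eqref{transfer} for $\pi^{-1}$, the function $(f,f\circ k)$ takes values in $R$ on a set of size $\kappa$. This is impossible, since the sets $\ran f(\xi)$ form a chain.
\end{proof}

Fix an injection $e:\kappa\to2^\lambda$. By the claim there is $h$ such that $\pi e=e\circ h$ almost everywhere. Given $a\subseteq\kappa$, apply the claim to the injection $(e,\chi_a)$. We get $h'$ such that $\pi e=e\circ h'$ and $\pi\chi_a=\chi_a\circ h'$ almost everywhere. As $e$ is injective, $h'=h$ almost everywhere. Thus $\pi[a]=[h^{-1}(a)]$.
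\end{proof}

With these lemmas in hand we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{succ.intro}]
Let $\Phi$ be an automorphism of $\Q$ and let $C_0$ be a club. By Lemma~\ref{invariant} there is a club $C\subseteq C_0$, consisting of ordinal multiples of $\lambda$, such that $\Phi(\Z_C)=\Z_C$. All intervals of $C$ have size $\lambda$, so we may write
\[
  \mathcal{H}=\ell^2(C)\otimes\ell^2(\lambda),\qquad D[C]=\prod_{\delta\in C}\B(\ell^2(\lambda)).
\]

\begin{claim}
$\Phi$ is implemented by a unitary on $\Z_C$.
\end{claim}

\begin{proof}
Let $\pi$ be the automorphism of $\Pow(C)/[C]^{<\kappa}$ induced by $\Phi$. For a permutation $s$ of $C$, the unitary $[s^{-1}\otimes1]$ normalizes $\Z_C$ and induces $\rho_s$. Its image under $\Phi^{-1}$ also normalizes $\Z_C$, and induces $\pi^{-1}\rho_s\pi$. By Lemmas~\ref{normalizer} and~\ref{key}, $\pi$ is trivial. So $\pi$ is induced by a bijection between two subsets of $C$ with small complements. Tensoring this bijection with the identity of $\ell^2(\lambda)$ gives a partial isometry, whose image in $\Q$ is the required unitary.
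\end{proof}

After composing $\Phi$ with an inner automorphism, we may assume that it fixes $\Z_C$ pointwise. Then $\Phi(\D_C)=\D_C$, by Lemma~\ref{commutant}.

\begin{claim}
$\Phi$ is implemented by a unitary on $\D_C$.
\end{claim}

\begin{proof}
Let $e_{ij}$ be the matrix units of $\B(\ell^2(\lambda))$, and put $f_{ij}=1\otimes e_{ij}$. Note that
\begin{equation}
\label{zero}
  \text{if $y\in\D_C$ and $[f_{0i}]\,y\,[f_{j0}]=0$ for all $i,j<\lambda$, then $y=0$,}
\end{equation}
because almost all blocks of a lift of $y$ then have all entries equal to zero.

Choose $g_{ij}\in D[C]$ with $[g_{ij}]=\Phi[f_{ij}]$. There are only $\lambda$ matrix unit relations, so for almost all $\delta$ the blocks $g_{ij}(\delta)$ satisfy all of them exactly. We may set the other blocks equal to zero. The projection $r=1-\sum_i g_{ii}$ is annihilated by every $g_{0i}$. Applying~\eqref{zero} to $\Phi^{-1}[r]$ shows that $r(\delta)=0$ for almost all $\delta$. The corner $[g_{00}]\D_C[g_{00}]$ is commutative, since $[f_{00}]\D_C[f_{00}]$ is. So $g_{00}(\delta)$ has rank at most one for almost all $\delta$.

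It follows that for almost all $\delta$ there is a unitary $u(\delta)$ such that $u(\delta)e_{ij}u(\delta)^*=g_{ij}(\delta)$ for all $i,j$. Put $u(\delta)=1$ for the remaining $\delta$. The automorphism $\Psi=\Ad[u^*]\circ\Phi$ preserves $\D_C$, and it fixes each element of $\Z_C$ and each $[f_{ij}]$. For $x\in\D_C$, the element $[f_{0i}]x[f_{j0}]$ lies in $\Z_C[f_{00}]$, so it is fixed by $\Psi$. Now~\eqref{zero}, applied to $\Psi(x)-x$, gives $\Psi(x)=x$.
\end{proof}

Since $\D_{C_0}\subseteq\D_C$, the first assertion of the theorem is proved.

For the second, let $\Gamma$ be the group of automorphisms that fix $\D_\kappa$ pointwise. By the first assertion, $\Gamma$ maps onto $\Out(\Q)$. Put $M=\T^\kappa$. As $\D_\kappa'=\D_\kappa$, every unitary that commutes with $\D_\kappa$ has the form $[f]$ with $f\in M$. Hence the inner members of $\Gamma$ are the maps $\Ad[f]$ for $f\in M$. For the same reason, each member of $\Gamma$ agrees on each $\D_C$ with $\Ad[f_C]$ for some $f_C\in M$.

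Since $\D_C'=\Z_C$, the function $f_C$ is determined exactly modulo $G_C$. So the cosets $f_CG_C$ form an element of
\[
  X=\varprojlim_C M/G_C .
\]
Conversely, an element of $X$ gives compatible automorphisms $\Ad[f_C]$ of the algebras $\D_C$, and their union is a member of $\Gamma$. Thus $\Gamma\cong X$, and $\Out(\Q)$ is the cokernel of the natural map $M\to X$. A constant system over a directed set has vanishing $\varprojlim^1$. The long exact sequence of $0\to G_C\to M\to M/G_C\to0$ therefore identifies this cokernel with $\varprojlim^1G_C$.
\end{proof}

Together with Lemma~\ref{normalizer}, the theorem shows that only the trivial automorphisms of $\Pow(\kappa)/[\kappa]^{<\kappa}$ extend to automorphisms of $\Q$. We now compute the group, keeping the notation $M$ and $X$.

\begin{proof}[Proof of Theorem~\ref{torus.intro}]
Using $2^\kappa=\kappa^+$, fix a $\subseteq^*$-decreasing sequence of clubs $C_\alpha$, for $\alpha<\kappa^+$, such that every club almost contains one of them. Arrange that the nonzero elements of $C_{\alpha+1}$ are limit points of $C_\alpha$. Write $G_\alpha=G_{C_\alpha}$. Call a sequence $(f_\beta)$ in $M$ \emph{coherent} if $f_\beta/f_\gamma\in G_\beta$ whenever $\beta<\gamma$. The elements of $X$ are represented by the coherent sequences of length $\kappa^+$, so $|X|\le2^{\kappa^+}$.

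The following claim extends the limit step of the construction in~\cite{FMS} from $\{\pm1\}$ to arbitrary subgroups of $\T$.

\begin{claim}
\label{extend}
Let $A$ be a subgroup of $\T$. Every coherent sequence of $A$-valued functions of length $\alpha<\kappa^+$ can be continued by an $A$-valued function.
\end{claim}

\begin{proof}
We may assume that $\alpha$ is a limit ordinal. Let $\beta_i$, for $i<\tau\le\kappa$, be increasing and cofinal in $\alpha$, and abbreviate $C_{\beta_i}$ and $f_{\beta_i}$ to $C^i$ and $f^i$. There is a club $E$ such that whenever $\delta\in E$ and $i\le j<\min(\delta,\tau)$, we have $\delta\in C^i$ and $C^j\setminus\delta\subseteq C^i$, and $f^i/f^j$ is constant on each interval of $C^i$ above $\delta$.

Fix a nonzero $\delta\in E$. For $i<\min(\delta,\tau)$, the intervals of $C^i$ partition $[\delta,\clubsucc{E}{\delta})$, and these partitions become coarser as $i$ grows. Call two points equivalent if they lie in the same piece of one of these partitions. Let $\xi^*$ be the least point equivalent to $\xi$, and put
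\[
  f(\xi)=f^i(\xi)/f^i(\xi^*)
\]
for any $i<\min(\delta,\tau)$ such that $\xi$ and $\xi^*$ lie in one interval of $C^i$. The value does not depend on $i$. If $\xi$ and $\eta$ lie in one interval of $C^i$, then for large enough $j<\min(\delta,\tau)$,
\[
  f(\xi)/f(\eta)=f^j(\xi)/f^j(\eta)=f^i(\xi)/f^i(\eta).
\]
Put $f=1$ on the first interval of $E$. Then $f/f^i\in G_{\beta_i}$ for every $i<\tau$, and hence $f/f_\beta\in G_\beta$ for every $\beta<\alpha$.
\end{proof}

We show that $X$ is divisible. Let $(f_\alpha)$ be coherent and let $n\ge1$. Fix any map $r:\T\to\T$ with $r(z)^n=z$. We build a coherent sequence $(g_\alpha)$ with $g_\alpha^n=f_\alpha$. At stage $\alpha$, let $g$ continue the sequence built so far. The function $k=f_\alpha/g^n$ belongs to $G_\beta$ for all $\beta<\alpha$, and so does $r\circ k$. Hence $g_\alpha=g\cdot(r\circ k)$ is as required.

Next, for a nontrivial subgroup $A$ of $\T$, let $X_A$ be the subgroup of $X$ represented by $A$-valued sequences. Fix $z\ne1$ in $A$. Let $k_\alpha$ equal $z$ on the first interval of $C_\alpha$ inside each interval of $C_{\alpha+1}$, and $1$ elsewhere. Then $k_\alpha\in G_\alpha\setminus G_{\alpha+1}$. So a coherent sequence ending in $f_\alpha$ has two continuations, $f_\alpha$ and $f_\alpha k_\alpha$, that differ modulo $G_{\alpha+1}$. Using Claim~\ref{extend} at limit stages, we get $|X_A|=2^{\kappa^+}$.

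If $A$ has prime order $p$, then $X_A$ has exponent $p$. If $A$ is infinite cyclic, then $X_A$ is torsion-free. The image of $M$ in $X$ has size at most $2^\kappa<2^{\kappa^+}$. Therefore $\Out(\Q)$ is a divisible abelian group whose torsion-free rank and $p$-ranks all equal $2^{\kappa^+}$. These ranks classify divisible abelian groups, and $\T^{\kappa^+}$ has the same ones.
\end{proof}

\section{Limit dimensions}
\label{sec:limit}

We turn to Theorem~\ref{limit.intro}, and assume its hypotheses throughout. Put $\mu=\cf\kappa$, and fix a strictly increasing sequence of infinite cardinals $\kappa_i$, for $i<\mu$, cofinal in $\kappa$.

We will exchange pieces of $\kappa$ that a given set of operators cannot tell apart. This is an operator version of the idea, used in~\cite{KS}, of permuting points that a given family of sets does not separate. Since $\kappa$ may be singular, we organize the construction without clubs. The sets in the next lemma are a version of the level sets of Todor\v cevi\'c's subadditive function $\rho$ (\cite{T}).

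\begin{lemma}
\label{levels}
There are sets $X^\alpha_i\subseteq\alpha$, for $\alpha<\kappa^+$ and $i<\mu$, such that
\begin{enumerate}
\item $|X^\alpha_i|\le\kappa_i$, the sets $X^\alpha_i$ increase with $i$, and their union is $\alpha$;
\item if $\beta\in X^\alpha_i$, then $X^\beta_i=X^\alpha_i\cap\beta$;
\item $X^{\alpha+1}_i=X^\alpha_i\cup\{\alpha\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $\alpha$, and only the limit case needs attention. Take an increasing sequence $(\beta_j)$ cofinal in $\alpha$, to be specified below. Call an index $j$ \emph{$i$-good} if $j<\kappa_i$ and $\beta_{j'}\in X^{\beta_{j''}}_i$ for all $j'<j''\le j$. Let $X^\alpha_i$ be the union of the sets $X^{\beta_j+1}_i$ over the $i$-good $j$. These sets end-extend one another. So (1) and (2) hold, provided that every $j$ is $i$-good for some $i$. If $\kappa$ is regular, this is true for any sequence of length $\cf\alpha$.

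If $\kappa$ is singular, fix a $\square_\kappa$-sequence $(E_\alpha)$ with all order types less than $\kappa$. Let $(\beta_j)$ list the limit points of $E_\alpha$ below $\alpha$, followed by a cofinal $\omega$-sequence if they are bounded in $\alpha$. We maintain that, if $E_\alpha$ has order type less than $\kappa_i$, then its limit points below $\alpha$ belong to $X^\alpha_i$. For such $i$, the induction hypothesis and the coherence of $(E_\alpha)$ show that the indices of all these limit points are $i$-good. This preserves the hypothesis.

If an $\omega$-sequence was appended, then either there is a largest limit point or there are none. By (2), the goodness of an appended index then requires only finitely many further memberships, each of which holds for large $i$.
\end{proof}

Suppose now that we have sets $S_{\beta,i}\subseteq\kappa$ of size at most $\kappa_i$, such that
\begin{equation}
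\label{disjoint}
  S_{\beta,i}\cap S_{\gamma,j}=\emptyset\quad\text{whenever $j\le i$, $\gamma\in X^{\beta+1}_i$ and $(\gamma,j)\ne(\beta,i)$.}
\end{equation}
Suppose also that $v_{\beta,i}$ is a permutation of $\kappa$ that moves only points of $S_{\beta,i}$. For fixed $\beta$ these sets are pairwise disjoint, so $v_\beta=\prod_i v_{\beta,i}$ is a permutation.

\begin{lemma}
\label{products}
There are permutations $u_\alpha$, for $\alpha<\kappa^+$, with the following properties.
\begin{enumerate}
\item $u_\alpha$ is defined from the $S_{\beta,i}$ and $v_{\beta,i}$ with $\beta<\alpha$, and $u_{\alpha+1}=u_\alpha v_\alpha$.
\item Let $\beta<\kappa^+$, and suppose $x\in\B$ commutes with $v_{\gamma,i}$ whenever $\beta\in X^{\gamma+1}_i$. Then $[u_\alpha xu_\alpha^*]=[u_\beta xu_\beta^*]$ for all $\alpha\ge\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha<\kappa^+$ and $k<\mu$. Call $(\beta,i)$ \emph{active} if $i\ge k$ and $\beta\in X^\alpha_i$. Suppose that $(\gamma,j)$ and $(\beta,i)$ are active, with $\gamma<\beta$ and $j\le i$. Then $\gamma\in X^\alpha_i\cap\beta=X^\beta_i$, so~\eqref{disjoint} applies. In other words,
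\begin{equation}
\label{descent}
  \text{for active pairs, $\gamma<\beta$ and $S_{\gamma,j}\cap S_{\beta,i}\ne\emptyset$ imply $j>i$.}
\end{equation}
In particular, each point lies in $S_{\beta,i}$ for only finitely many active pairs.

Let $t_\beta$ be the product of the $v_{\beta,i}$ with $(\beta,i)$ active. Define $r_\delta$, for $\delta\le\alpha$, by $r_0=\mathrm{id}$ and $r_{\delta+1}=r_\delta t_\delta$, taking eventual values at limit stages. We check by induction that each $r_\delta$ is a permutation.

A point $\xi$ is moved by only finitely many $t_\delta$, so $r_\delta(\xi)$ changes only finitely often. Hence the limits exist and are injective. For surjectivity, fix $\eta$ and consider $\xi_\delta=r_\delta^{-1}(\eta)$, which satisfies $\xi_{\delta+1}=t_\delta^{-1}(\xi_\delta)$. If this sequence changes at $\gamma$ and next at $\beta$, then $\xi_{\gamma+1}=\xi_\beta$ lies in $S_{\gamma,j}\cap S_{\beta,i}$, where $(\gamma,j)$ and $(\beta,i)$ are the active pairs responsible for the two changes. By~\eqref{descent}, $j>i$. So $\xi_\delta$ also changes only finitely often, and the limits are onto. At limit stages the corresponding unitaries, and their adjoints, converge strongly.

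Put $u_{\alpha,k}=r_\alpha$ and $u_\alpha=u_{\alpha,0}$. Property (1) follows from Lemma~\ref{levels}(3).

\begin{claim}
$[u_{\alpha,k}]=[u_\alpha]$.
\end{claim}

\begin{proof}
Let $N$ be the union of the sets $S_{\beta,i}$ with $i<k$ and $\beta\in X^\alpha_i$. Let $N^*=\{r_\delta(\xi):\xi\in N,\ \delta\le\alpha\}$. Both sets have size at most $\kappa_k$. If $\eta\notin N^*$, then $r_\delta^{-1}(\eta)$ never enters $N$. By induction on $\delta$, it is therefore unaffected when the factors with $i<k$ are restored. So $u_{\alpha,k}^{-1}$ and $u_\alpha^{-1}$ agree outside $N^*$.
\end{proof}

For (2), let $\alpha>\beta$ and choose $k$ with $\beta\in X^\alpha_k$. By Lemma~\ref{levels}(2), $r_\beta=u_{\beta,k}$. If $(\gamma,i)$ is active and $\gamma\ge\beta$, then $\beta\in X^\alpha_i\cap(\gamma+1)=X^{\gamma+1}_i$. So $x$ commutes with $t_\gamma$ for $\beta\le\gamma<\alpha$. By induction, $r_\delta xr_\delta^*=r_\beta xr_\beta^*$ for $\beta\le\delta\le\alpha$, and the claim finishes the proof.
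\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit.intro}]
Let $F$ be the free group on generators $a$ and $b$. Since $2^\kappa=\kappa^+$, we can list all pairs in $(F\setminus\{1\})\times\B$ as $(w_\beta,x_\beta)$, for $\beta<\kappa^+$. By recursion on $\beta$ we choose
\begin{itemize}
\item a countable set $A_\beta\subseteq\B$ and a diagonal projection $q_\beta$;
\item sets $S_{\beta,i}$ satisfying~\eqref{disjoint}, and permutations $v^a_{\beta,i}$ and $v^b_{\beta,i}$ supported on them.
\end{itemize}
Lemma~\ref{products} turns the two families of permutations into sequences $(u^a_\beta)$ and $(u^b_\beta)$. For $w\in F$, write $u^w_\beta$ for the word $w$ evaluated at $(u^a_\beta,u^b_\beta)$, and define $v^w_\beta$ in the same way.

At stage $\beta$, the unitaries $u^a_\beta$ and $u^b_\beta$ are already determined. Let $A_\beta$ be a countable set that contains them and $x_\beta$, contains $q_\gamma$ if $\beta=\gamma+1$, and is closed under $\Ad u^w_\beta$ for all $w\in F$.

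Choose $S_{\beta,i}$ by recursion on $i$. The set $Y=\bigcup\{A_\gamma:\gamma\in X^{\beta+1}_i\}$ has size at most $\kappa_i$. Join $\xi$ to $\eta$ if some member of $Y$ has a nonzero matrix entry at $(\xi,\eta)$ or at $(\eta,\xi)$. Each component of this graph has size at most $\kappa_i$ and spans a subspace that reduces $Y$. So there are $\kappa$ components.

Call two components isomorphic if some bijection between them preserves all matrix entries of every member of $Y$. There are at most $2^{\kappa_i}<\kappa$ isomorphism classes, and~\eqref{disjoint} asks us to avoid at most $\kappa_i$ points. We can therefore find $\kappa_i$ pairwise isomorphic components that avoid these points. Index them by $F\times\kappa_i$, and let $S_{\beta,i}$ be their union. This identifies $S_{\beta,i}$ with a set $F\times W_{\beta,i}$, where $|W_{\beta,i}|=\kappa_i$, in such a way that left translation in the first coordinate commutes with $Y$.

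Let $q_\beta$ be the projection onto $\ell^2(\bigcup_i\{1\}\times W_{\beta,i})$. It has rank $\kappa$, so $[q_\beta]\ne0$. There are two options for the permutations at stage $\beta$. Either all $v^a_{\beta,i}$ and $v^b_{\beta,i}$ are the identity, or they are the left translations of $S_{\beta,i}$ by $a$ and by $b$. In both cases $v^a_\beta$ and $v^b_\beta$ commute with $A_\beta$, so
\[
  u^w_{\beta+1}=u^w_\beta v^w_\beta\qquad(w\in F).
\]
The projection $\Ad v^{w_\beta}_\beta(q_\beta)$ equals $q_\beta$ under the first option, and is orthogonal to $q_\beta$ under the second. So we can choose an option for which
\begin{equation}
\label{diagonal}
  [\Ad u^{w_\beta}_{\beta+1}(q_\beta)]\ne[x_\beta q_\beta x_\beta^*].
\end{equation}
This completes the recursion.

Let $s\in\{a,b\}$. Every $x\in\B$ belongs to some $A_\beta$, and by construction it then satisfies the hypothesis of Lemma~\ref{products}(2). So $\Ad[u^s_\alpha]([x])$ is constant for $\alpha\ge\beta$. Call this value $\Phi_s([x])$. Any finitely many elements of $\Q$ are handled by a single $\alpha$, so $\Phi_s$ is an injective $*$-endomorphism of $\Q$. It agrees with $\Ad[u^s_\beta]$ on $[A_\beta]$, and so maps $[A_\beta]$ onto itself. Hence $\Phi_s$ is an automorphism.

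Extend $s\mapsto\Phi_s$ to a homomorphism $w\mapsto\Phi_w$ on $F$. Since $[A_\beta]$ is invariant, $\Phi_w$ agrees with $\Ad[u^w_\beta]$ on $[A_\beta]$ for every $w$ and $\beta$. Given $w\ne1$ and $x\in\B$, choose $\beta$ with $(w,x)=(w_\beta,x_\beta)$. As $q_\beta\in A_{\beta+1}$, \eqref{diagonal} shows that $\Phi_w$ and $\Ad[x]$ differ at $[q_\beta]$. Thus $\Phi_w$ is not inner on the image of $\ell^\infty(\kappa)$, and $F$ embeds in $\Out(\Q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF}
S.~Coskey and I.~Farah, \emph{Automorphisms of corona algebras, and group cohomology}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3611--3630.

\bibitem{F.C}
I.~Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of Math. (2) \textbf{173} (2011), 619--661.

\bibitem{FGVV}
I.~Farah, S.~Ghasemi, A.~Vaccaro, and A.~Vignati, \emph{Corona rigidity}, Bull. Symb. Log. \textbf{31} (2025), 195--287.

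\bibitem{FMS}
I.~Farah, P.~McKenney, and E.~Schimmerling, \emph{Some Calkin algebras have outer automorphisms}, arXiv:1211.4134.

\bibitem{KS}
J.~Kellner and S.~Shelah, \emph{Nowhere trivial automorphisms of $P(\lambda)/[\lambda]^{<\lambda}$, for $\lambda$ inaccessible}, arXiv:2411.11577.

\bibitem{KST}
J.~Kellner, S.~Shelah, and A.~R. T\u{a}nasie, \emph{On automorphisms of $\mathcal{P}(\lambda)/[\lambda]^{<\lambda}$}, J. Symb. Log. \textbf{89} (2024), no.~4.

\bibitem{LM}
P.~Larson and P.~McKenney, \emph{Automorphisms of $\mathcal{P}(\lambda)/\mathcal{I}_\kappa$}, arXiv:1506.03433.

\bibitem{PW}
N.~C. Phillips and N.~Weaver, \emph{The Calkin algebra has outer automorphisms}, Duke Math. J. \textbf{139} (2007), 185--202.

\bibitem{Sher}
D.~Sherman, \emph{Locally inner automorphisms of operator algebras}, arXiv:math/0609735.

\bibitem{T}
S.~Todor\v cevi\'c, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol.~263, Birkh\"auser, 2007.

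\end{thebibliography}

\end{document}
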